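\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,paralist}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bN}{\mathbf N}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bt}{\mathbf t}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\len}{\mathrm{len}}
\newcommand{\dgr}{d_{\mathtt{gr}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\un}{\mathbf 1}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\cqfd}{\hfill$\blacksquare$\medskip}
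\newcommand{\head}[1]{\smallskip\noindent\textbf{#1}}

\begin{document}
\title{\textbf{Scaling limit of the range of critical\\ branching random walks with drift}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a large critical branching random walk on $\Z^{1+d}$, $d\ge 4$, whose jumps have a non-zero mean, and we view its range as a graph. We prove that this graph, once rescaled, converges in the Gromov--Hausdorff--Prokhorov sense. The limit depends only on $d$: it is the space-time graph of super-Brownian motion, with the quotient metric inherited from the Brownian tree. For $d\ge 6$ it is the Brownian tree. For $d=4$ and $d=5$, which are below the upper critical dimension, it is a new random geodesic space with cycles at every place and every scale. The main step is to show that the quotient metric equals the least total variation of time along curves. The theorem extends to $d=3$ if the support of three-dimensional super-Brownian motion is totally disconnected, which is an open question of Perkins.

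\medskip\noindent
{\small\textbf{Keywords}\; Branching random walk; Brownian snake; Chemical distance; Gromov--Hausdorff convergence; Quotient metric; Super-Brownian motion}
\end{abstract}

\section{Introduction}

A branching random walk (BRW for short) assigns a position $S_u$ to each individual $u$ of a random family tree, each child being displaced from its parent by an independent jump. Its \emph{range} is the graph formed by the sites that it visits and the jumps that it makes. When the tree is a critical Galton--Watson tree, the range is the standard model for large critical clusters in high dimension.

The positions are well understood. Under mild assumptions the tree and the positions converge jointly to a Brownian snake: see Janson \& Marckert \cite{JM} and, for general branching mechanisms, Duquesne \& Rebei \cite{DR}. This does not determine the graph distance in the range, because a shortcut appears whenever two individuals occupy the same site. For walks on the $\mathtt b$-ary tree, Duquesne \& Rebei \cite[Theorem 1.13]{DR}, following \cite{DKLT}, show that the range converges to a variant of the Brownian cactus of \cite{CLM}, which is again a tree. On a Euclidean lattice of high dimension, shortcuts are microscopic and the limit is the Brownian tree \cite{BCF}. In intermediate dimensions the range has density zero, yet it has cycles on all scales. To our knowledge, no scaling limit of the graph distance has been identified in such a regime.

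In this article we identify the limit for BRWs on $\Z^{1+d}$ \emph{with drift}. They include biased nearest-neighbour walks, and the oriented BRW on $\Z_+\times\Z^d$ studied by J\'arai \& Nachmias \cite{JN} as the mean-field model of oriented percolation. The drift direction plays the role of time. As a set, the rescaled range converges to the space-time graph $\cG=Z(T)$ of super-Brownian motion, where $T$ is the Brownian tree and $Z(a)$ records the height and the position of $a\in T$. The map $Z$ is injective if and only if $d\ge6$. We prove for all $d\ge 4$ that the range converges to $(\cG,D^*)$, where $D^*$ is obtained from the metric of $T$ by gluing the points that have the same image.

The difficulty lies in the lower bound on distances. The metric $D^*$ is an infimum over paths that use finitely many gluings. A discrete geodesic, on the other hand, may pass from one lineage to another at a positive fraction of its steps. Its limit is then a curve of $\cG$ that need not contain any piece of a lineage, and all we know is that its time coordinate has bounded variation. This leads to a second metric $D\le D^*$, and the core of the article is the identity $D=D^*$. We proceed in two steps. We first show that almost sure local properties of the snake hold around \emph{every} point at most scales, which gives $D^*\le CD$. We then show that, if some geodesic wasted time, grafting two small subtrees would force it to go up and then down. By a Mecke-type formula it would do so too often for a function of bounded variation.

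\head{Organization of the article.} Sections \ref{objsec}--\ref{relsec} present the objects, the results and related works. Section \ref{snakesec} collects facts on the Brownian snake. Section \ref{scalesec} proves the statement on scales and derives $D^*\le CD$. Section \ref{eqsec} proves $D=D^*$. Section \ref{brwsec} contains the estimates on BRWs, and Section \ref{finalsec} proves the scaling limit.

\subsection{The random objects considered in this paper}\label{objsec}

\head{Branching random walks and their range.} We fix an offspring distribution $\mu$ with mean $1$ and variance $\sigma^2\in(0,\infty)$. We also fix a bounded random variable $\xi\in\Z^{1+d}$ whose support generates the group $\Z^{1+d}$ and such that
\[ \mathbf v:=\bE[\xi]\neq0 .\]
A BRW is a GW($\mu$)-tree $\bt$ with positions $(S_u)_{u\in\bt}$, where $S_\varnothing=0$ and the jumps along the edges are independent copies of $\xi$. We write $|u|$ for the generation of $u$. The range $\cR$ is the graph with vertices $S_u$, $u\in\bt$, and an undirected edge between $S_u$ and $S_{u'}$ whenever $u'$ is a child of $u$. Its graph distance is $\dgr$, and we abbreviate $\dgr(S_u,S_{u'})$ to $\dgr(u,u')$.

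We denote by $\bt_n$ the tree conditioned to have height at least $n$, by $\cR_n$ the corresponding range, and by $\mathbf m_n=\frac1{\#\bt_n}\sum_{u\in\bt_n}\delta_{S_u}$ its occupation measure.

\head{Space-time.} Let $E=\R\times\R^d$. For $y\in E$ we call the first coordinate $t(y)$ its \emph{time}, and we denote the second by $\pi(y)$. We use the parabolic distance $\|y-y'\|$ and the parabolic dilations, given by
\[ \|y\|=\max\big(|t(y)|^{1/2},|\pi(y)|\big),\qquad r\circ y=\big(r^2t(y),r\pi(y)\big).\]
The closed ball with centre $z$ and radius $r$ is $B(z,r)$. A \emph{slice} of a subset of $E$ is its intersection with a hyperplane of constant time. We identify $\R^{1+d}$ with $E$ by a linear map chosen so that $t(\mathbf v)=1$, $\pi(\mathbf v)=0$ and $\pi(\xi)$ has identity covariance. We set $\Delta=\max|t(\xi)|\ge1$.

\head{The Brownian snake.} A \emph{labelled tree} is a compact rooted real tree $(T,d_T)$ with a continuous map $Z:T\to E$ whose time coordinate increases at unit speed away from the root. We write $\Gamma$ for its height and $\cG=Z(T)$.

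For $y\in E$, we denote by $\bN_y$ the excursion measure of the Brownian snake whose spatial motion is space-time Brownian motion started from $y$. We view it as a measure on labelled trees, normalized by $\bN_y(\Gamma>h)=1/(2h)$ as in Le Gall \cite{LG99}. The tree carries its mass measure $\vol$ and its length measure $\len$. We let $\mathbf m$ be the image of $\vol/\vol(T)$ under $Z$.

\begin{definition}\label{defD}
$(a)$ $D^*$ is the largest pseudo-metric on $\cG$ with $D^*(Z(a),Z(b))\le d_T(a,b)$ for all $a,b\in T$. Explicitly,
\[ D^*(y,y')=\inf\Big\{\sum_{i=1}^k d_T(a_i,b_i)\;:\;k\ge1,\ Z(a_1)=y,\ Z(b_i)=Z(a_{i+1}),\ Z(b_k)=y'\Big\}.\]
$(b)$ A continuous curve $\gamma:[0,\ell]\to\cG$ is \emph{admissible} if $t\circ\gamma$ is $1$-Lipschitz. $D(y,y')$ is the infimum of the durations $\ell$ of admissible curves from $y$ to $y'$.
\end{definition}

Arcs of $T$ are mapped to admissible curves. Hence $|t(y)-t(y')|\le D(y,y')\le D^*(y,y')$.

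\subsection{Statement of the main results}

\begin{theorem}\label{thm1}
Let $d\ge4$. There is a constant $\nu\in[1/\Delta,1]$, depending on $\mu$ and on the law of $\xi$, such that
\[ \Big(\cR_n,\ \tfrac1{\nu n}\dgr,\ 0,\ \mathbf m_n\Big)\xrightarrow[n\to\infty]{}\big(\cG,D^*,0,\mathbf m\big)\quad\text{under }\bN_0(\,\cdot\,|\,\Gamma>1)\]
in law for the pointed Gromov--Hausdorff--Prokhorov topology, jointly with the convergence of the discrete snakes.
\end{theorem}
\pf See Section \ref{finalsec}. \cqfd

In the oriented case $t(\xi)=1$, so $\nu=1$. For $d\ge6$ the limit is the Brownian tree $(T,d_T)$, and the proof is short. The substance of the theorem lies in the cases $d=4,5$, where the limit is described by the next result.

\begin{theorem}\label{thm2}
Let $d\in\{4,5\}$. The following holds $\bN_0$-a.e.
\begin{compactenum}
\item[$(i)$] $D^*$ is a geodesic metric that induces the Euclidean topology of $\cG$.
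\item[$(ii)$] $D=D^*$.
\item[$(iii)$] Every nonempty open subset of $\cG$ contains a simple closed curve.
\end{compactenum}
\end{theorem}
\pf See Section \ref{eqsec}. \cqfd

Apart from transience, the assumption $d\ge4$ enters only through the following property.
\[ \texttt{TD}(d):\qquad\text{for each fixed $s>0$, $\bN_0$-a.e.\ the slice }\cG\cap\{t=s\}\text{ is totally disconnected.}\]
This slice is a.e.\ the closed support of super-Brownian motion at time $s$. Perkins proved $\texttt{TD}(d)$ for $d\ge4$ and asked whether it holds for $d=2,3$: see \cite[Section III.6]{Per} and \cite{PS}.

\begin{theorem}\label{thm3}
If $\mathtt{TD}(3)$ holds, then Theorems \ref{thm1} and \ref{thm2} hold for $d=3$.
\end{theorem}
\pf The proofs below for $d\le5$ are written for any $d\in\{3,4,5\}$ satisfying $\texttt{TD}(d)$. \cqfd

\subsection{On the assumptions, and related works}\label{relsec}

\head{The role of $\texttt{TD}(d)$.} This property is necessary for Theorem \ref{thm2} $(i)$. A fixed level set of $T$ has zero one-dimensional Hausdorff measure \cite{DLG06}. The function $D^*(y,\cdot)$ therefore maps the corresponding slice to a Lebesgue-null set, and it is constant on each connected subset of that slice.

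\head{What is not covered.} We do not treat $d\le2$, and our result for $d=3$ is conditional. We do not treat centred jumps either. For centred BRWs on $\Z^5$, $\Z^6$ and $\Z^7$ the scaling exponent itself is unknown, whereas a drift forces distances to be of order $n$.

\head{Related works.} The number of sites in the range was studied by Le Gall \& Lin \cite{LGL}. The convergence of the centred range, and of the random walk on it, to tree-like limits is due to Ben Arous, Cabezas \& Fribergh \cite{BCF} in dimensions above $14$. Limits that are cacti appear in \cite{DKLT,DK,DR}. For oriented models, the role of dimension $6$ was pointed out by Barlow, J\'arai, Kumagai \& Slade \cite{BJKS}. J\'arai \& Nachmias \cite{JN} proved that the resistance of the oriented range is polynomially sublinear for $d\le5$. For the analogous quotient of an interval by Brownian self-intersections, growth exponents and subsequential limits were recently obtained by B\"aumler \& Hutchcroft \cite{BH} and Shiraishi \cite{Shi}.

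Several ideas below have precedents. Reducing uniqueness to an identity $D=D^*$ is familiar from the Brownian map \cite{LG13,Mie}. Gwynne \& Miller \cite{GM1,GM2} first prove a bi-Lipschitz bound from independence across annuli, and then force geodesics through inserted patterns. The second idea goes back to van den Berg \& Kesten \cite{vdBK}. Lemma \ref{graft} is close to the path decomposition of Evans \& Winter \cite{EW}. Proposition \ref{nearmiss} follows the scheme used by Lawler \cite{Law} for two random walks.

\section{Brownian snakes}\label{snakesec}

Throughout, $c$ and $C$ are positive constants that may change from line to line. We use the following standard facts; see \cite{LG99,DLG02}.

\head{Scaling.} Dilating $E$ by $1/r$ and dividing $d_T$ by $r^2$ maps $\bN_{r\circ y}$ to $r^{-2}\bN_y$. Moreover
\begin{equation}\label{reach}
\bN_y\big(\sup\|Z-y\|\ge r\big)=c_0r^{-2},\qquad 0<c_0<\infty .
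\end{equation}
The map $\pi\circ Z$ is a.e.\ H\"older continuous for $d_T$ with any exponent less than $1/2$ \cite{DLG05}.

\head{Spinal decomposition.} Let $\bP_{y,l}$ be the law of a space-time Brownian path $(z_s)_{s\le l}$ started from $y$, on which subtrees are grafted according to a Poisson measure with intensity $4\,ds\,\bN_{z_s}$. Under $\bN_y(dT)\vol(db)$, the ancestral line of $b$, with the subtrees that branch off it, is distributed as $\int_0^\infty dl\,\bP_{y,l}$. If we mark a point $b\in\theta$ with weight $1/\vol(\theta)$ and cut its ancestral line at height $l$, we obtain
\begin{equation}\label{level}
\bN_y\Big[\sum_{\theta\text{ subtree above height }l}\Phi(T\setminus\theta,\theta)\Big]=\bE_{y,l}\Big[\int\bN_{z_l}(d\theta)\,\Phi(T,\theta)\Big].
\end{equation}
Here and below $T\setminus\theta$ keeps the root of $\theta$.

\head{Exit measures.} Let $\Omega\ni y$ be open, and let $X^\Omega$ be the exit measure from $\Omega$. The \emph{special Markov property} (\cite[Appendix]{LG18}) states the following. Given the tree stopped when $Z$ first leaves $\Omega$, the subtrees beyond the exit points form a Poisson measure with intensity $\int X^\Omega(dw)\bN_w$.

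Let $H_\Omega$ and $G_\Omega$ be the exit kernel and the Green operator of space-time Brownian motion. The moment formulas for $X^\Omega$ give
\[ \bN_y\langle X^\Omega,g\rangle=H_\Omega g(y),\qquad \bN_y\big[\langle X^\Omega,1\rangle^2\big]=4G_\Omega1(y).\]
They also show that, for $g\ge0$, the function $v(y)=\bN_y[e^{\langle X^\Omega,g\rangle}-1]$ is the minimal nonnegative solution of
\begin{equation}\label{expmom}
v=H_\Omega g+2G_\Omega(v^2).
\end{equation}

\head{Collisions.} By Barlow, Evans \& Perkins \cite{BEP}, the space-time graphs of two independent super-Brownian motions do not meet at positive times if $d\ge6$. By the special Markov property at rational times, $Z$ is then a.e.\ injective. If $d\le5$ the graphs meet with positive probability, and therefore
\begin{equation}\label{bep}
\iint dx\,dx'\ \bN_{(0,x)}\otimes\bN_{(0,x')}\big(Z(\theta)\cap Z(\theta')\ne\emptyset\big)>0 .
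\end{equation}

A \emph{branch} of $T$ is one of the two subtrees above a branch point. For $e>0$, an \emph{$e$-fork} is a branch point whose two branches both have height larger than $e$. An \emph{$e$-twig} is a branch above an $e$-fork that has no $e$-fork of its own. Distinct $e$-twigs are disjoint, except possibly for a common root.

\begin{lemma}\label{graft}
For every measurable $\Phi\ge0$,
\[ \bN_y\Big[\sum_{\theta\text{ branch}}\Phi(T\setminus\theta,\mathrm{root}(\theta),\theta)\Big]=4\,\bN_y\Big[\int\len(da)\int\bN_{Z(a)}(d\theta)\,\Phi(T,a,\theta)\Big].\]
\end{lemma}
\pf On the left, mark a point $b$ of the branch $\theta'$ that has the same root as $\theta$, with weight $1/\vol(\theta')$. Then $\theta$ is one of the subtrees that branch off the ancestral line of $b$. By the spinal decomposition and the Mecke formula, the left side equals
\[ 4\,\bN_y\Big[\int\vol(db)\int_{a\text{ ancestor of }b}\frac{\len(da)}{\vol(T_a)}\int\bN_{Z(a)}(d\theta)\,\Phi(T,a,\theta)\Big],\]
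where $T_a$ is the set of descendants of $a$. It remains to integrate over $b$. \cqfd

\begin{lemma}\label{tubes}
Let $d\le5$ and $e>0$. For $i=1,2$, let $w_i:[t_i,\tau]\to\R^d$ be continuous, with $t_i<\tau$ and $w_1(\tau)=w_2(\tau)$. Let $W_i$ be an open neighbourhood of the graph of $w_i$, and let $y_i=(t_i,w_i(t_i))$. Then $\bN_{y_1}\otimes\bN_{y_2}$ gives positive mass to the pairs $(\theta_1,\theta_2)$ without $e$-fork such that $Z(\theta_i)\subset W_i$ and $Z(\theta_1)\cap Z(\theta_2)\neq\emptyset$.
\end{lemma}
\pf Fix $\eps>0$, and call a tree small if its image lies within distance $\eps$ of the image of its root. By (\ref{bep}), scaling and translation, there is a set of positive Lebesgue measure of pairs $(x_1,x_2)$, within $\eps$ of $w_1(\tau)$, such that $\bN_{(\tau,x_1)}\otimes\bN_{(\tau,x_2)}$ charges the pairs of small trees whose images meet.

Apply (\ref{level}) to $\theta_i$ at height $\tau-t_i$, for $i=1,2$. With positive probability, the two Brownian paths stay within $2\eps$ of $w_1$ and $w_2$, and their endpoints belong to the above set. Given the paths, all the subtrees grafted on them are small with positive probability, by (\ref{reach}). For $\eps$ small enough, the resulting trees have the required properties. \cqfd

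\section{Good scales around every point}\label{scalesec}

\subsection{Local configurations}

In this subsection $d\ge3$. Let $\Lambda\ge16$ be a constant depending only on $d$, to be fixed in Step 2 below, and let $r_j=\Lambda^{-2j}$. We use the nested annuli
\[ A_0=\{\tfrac12\le\|y\|\le2\},\quad A=\{\tfrac14<\|y\|<4\},\quad Q=\{\tfrac18\le\|y\|\le8\},\quad O=\{\tfrac1\Lambda<\|y\|<\Lambda\}.\]

The \emph{configuration} of a labelled tree rooted outside $\overline A$ is the set $\cC=Z^{-1}(A)$, equipped with the map $Z$ and the distance $d_\cC$. This distance equals $d_T$ within each connected component of $\cC$, and is infinite between components. The configuration of several trees is the disjoint union of their configurations. We denote by $\cC(z,r)$ the configuration of the snake after the translation and scaling that map $B(z,r)$ to $B(0,1)$.

\begin{definition}
A (universally) measurable function $\Psi$ from configurations to $[0,\infty]$ is \emph{tame} if $\Psi(\emptyset)<\infty$ and the following holds for all $m\ge1$ and $y_1,\dots,y_m\notin\overline A$. For $\bN_{y_1}\otimes\dots\otimes\bN_{y_m}$-a.e.\ family of snakes, $\Psi$ is finite on the configuration of any compact subtrees of these snakes that contain their roots.
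\end{definition}

For $y\in E$, let $z_k(y)$ be a point of the lattice $r_{3k}\circ(\Z\times\Z^d)$ closest to $y$.

\begin{proposition}\label{freq}
Let $\Psi$ be tame. There is a constant $K$ such that $\bN_0$-a.e., for every $y\in E\setminus\{0\}$ and all $k$ large enough (depending on $y$),
\[ \#\big\{j\in[k,2k)\,:\,\Psi\big(\cC(z_k(y),r_j)\big)>K\big\}\le k/10 .\]
\end{proposition}
\pf Fix $k$ and a point $z$ with $\|z\|\ge\Lambda r_k$. For $j\in[k,2k)$ set $Q_j=z+r_j\circ Q$ and $O_j=z+r_j\circ O$. The sets $O_j$ are disjoint.

\head{Step 1: pieces.} Stop the snake when it first hits $\bigcup_jQ_j$, and let $X_1$ be the exit measure. Each subtree beyond an exit point starts from some $\partial Q_j$. We stop it when it leaves $O_j$, and call the result a \emph{piece} of generation $1$ and index $j$. The subtrees that continue these pieces are stopped when they hit $\bigcup_jQ_j$ again. This defines a measure $X_2$ and the pieces of generation $2$, and so on.

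A piece of index $j$ is \emph{large} if it reaches distance $r_j/32$ from its root. Only large pieces can leave $O_j$ or meet $z+r_j\circ A$. Let $N_j$ be the number of large pieces of index $j$. Then $\cC(z,r_j)$ is the union of their rescaled configurations.

\head{Step 2: there are $\alpha,C>0$, independent of $k$ and $z$, such that}
\begin{equation}\label{count}
\bN_0\big[e^{\alpha\sum_jN_j}-1\big]\le Cr_k^{-2}.
\end{equation}
In this step the constants $C$ do not depend on $\Lambda$. Let $\varphi(w)=\|w-z\|^{-2}$. The space-time Green kernel from $w$ to $w'$ is at most $C\|w-w'\|^{-d}$, and balls of radius $r$ have volume $cr^{d+2}$. Since $d>2$, this gives $G_E(\varphi^2)\le C\varphi$. It also shows that space-time Brownian motion started from $w$ hits $B(z,r)$ with probability at most $C(r/\|w-z\|)^d$.

Suppose that $H_\Omega g\le a'\varphi$ on $\Omega$, with $a'$ small enough. Then $H_\Omega g+Ca'^2\varphi$ is a supersolution of (\ref{expmom}), so
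\begin{equation}\label{super}
\bN_w\big[e^{\langle X^\Omega,g\rangle}-1\big]\le H_\Omega g(w)+Ca'^2\varphi(w),\qquad w\in\Omega .
\end{equation}

Let $\Omega$ be the complement of $\bigcup_jQ_j$, and let $f=ar_j^{-2}$ on $\partial Q_j$. Then
\[ H_\Omega f(w)\le Ca\sum_ir_i^{-2}\min\big(1,(r_i/\|w-z\|)^d\big).\]
This is at most $Ca\varphi(w)$ everywhere. If $w\in\partial O_j$, then $\|w-z\|=\Lambda r_i=r_{i-1}/\Lambda$ for some $i$, and the bound improves to $Ca(\Lambda^{-2}+\Lambda^{2-d})\varphi(w)$. By (\ref{super}), the function $v_0(w)=\bN_w[e^{\langle X^\Omega,f\rangle}-1]$ satisfies $v_0\le Ca\varphi$ on $\Omega$, and $v_0\le C(a/\Lambda+a^2)\varphi$ on $\partial O_j$.

The hitting estimate also gives $H_{O_j}\varphi\le C\varphi$ on $O_j$. A second application of (\ref{super}) yields, for $y\in\partial Q_j$,
\[ v_1(y):=\bN_y\big[e^{\langle X^{O_j},v_0\rangle}-1\big]\le C(a/\Lambda+a^2)r_j^{-2}.\]
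We fix $\Lambda$ large and $a$ small so that $v_1\le f/2$. By (\ref{reach}) we can then fix $\alpha>0$ so that
\[ \bN_y\big[e^{\alpha\un_{\{\text{large}\}}+\langle X^{O_j},v_0\rangle}-1\big]=e^\alpha v_1(y)+(e^\alpha-1)\bN_y(\text{large})\le f(y).\]
Let $N^{<p}$ be the number of large pieces of generation less than $p$. By the special Markov property, $\exp(\alpha N^{<p}+\langle X_p,f\rangle)$, $p\ge1$, is a supermartingale given $X_1$. Hence the left side of (\ref{count}) is at most $v_0(0)\le Cr_k^{-2}$.

\head{Step 3: continuity.} For $y\in\partial Q$, let $P_y$ be the law of the configuration of a large piece rooted at $y$, in the scale where $z=0$ and $r_j=1$. \emph{We claim that $y\mapsto P_y$ is continuous in total variation.}

Let $\Phi$ be a function of configurations with $|\Phi|\le1$ and $\Phi(\emptyset)=0$. Let $\phi(y)$ be the $\bN_y$-integral of $\Phi$ for the snake stopped on leaving $O$. Since $\bN_y(\text{large})$ does not depend on $y$, it suffices to show that $\phi$ is continuous at each $y_0\in\partial Q$, uniformly in $\Phi$.

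Take $\Omega=\{y:|t(y-y_0)|<\eps,\ |\pi(y-y_0)|<1/32\}$ with $\eps<2^{-10}$. By (\ref{reach}), $|\phi|\le C$ on $\overline\Omega$. Given $X^\Omega$, the number of subtrees that contribute to the configuration is Poisson with mean at most $C\langle X^\Omega,1\rangle$. Therefore, for $y\in\Omega$,
\[ |\phi(y)-H_\Omega\phi(y)|\le C\,\bN_y\big[\langle X^\Omega,1\rangle^2\big]\le C\eps .\]
The exit distribution $H_\Omega(y,\cdot)$ is continuous in total variation at $y_0$, and $\eps$ is arbitrary. This proves the claim.

\head{Step 4: coupling with independent samples.} Let $M$ be an integer and let $\eps>0$. By Step 3, there are $y_1,\dots,y_q\in\partial Q$ such that each $P_y$ is within $\eps$ of some $P_{y_{l(y)}}$ in total variation. Take independent configurations $\chi_{j,i,l}$ with law $P_{y_l}$, for $j\in[k,2k)$, $i\le M$ and $l\le q$.

Say that $j$ is \emph{spoilt} if $\Psi>K$ on some union $\chi_{j,1,l_1}\cup\dots\cup\chi_{j,m,l_m}$ with $0\le m\le M$. These events are independent. Since $\Psi$ is tame, we can choose $K$ so that each has probability at most $\eps$.

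Given $X_1$, we now generate the large pieces one at a time, generation by generation, sampling each root before the piece itself. Suppose that the $i$-th large piece of index $j$ has rescaled root $y$, with $i\le M$. We couple its configuration with $\chi_{j,i,l(y)}$, which has not been used before. The two then differ with conditional probability at most $\eps$.

If $\Psi(\cC(z,r_j))>K$, then $N_j>M$, or $j$ is spoilt, or a coupling of index $j$ fails. Note that $\bN_0(X_1\ne0)\le Cr_k^{-2}$ by (\ref{reach}). Using (\ref{count}), the $\bN_0$-measure of the event that $\Psi(\cC(z,r_j))>K$ for more than $k/10$ indices is at most
\[ Cr_k^{-2}\Big(\big(e^{\alpha Mk/20}-1\big)^{-1}+2^k\eps^{k/40}+2^{Mk}\eps^{k/40}\Big).\]
There are at most $(Ck\Lambda^{6k})^{d+2}$ lattice points $z$ with $\Lambda r_k\le\|z\|\le k$. Choose $M$ large, then $\eps$ small, and apply the Borel--Cantelli lemma. \cqfd

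\subsection{The two metrics are equivalent}

From here until the end of Section \ref{eqsec}, $d\in\{3,4,5\}$ and $\texttt{TD}(d)$ holds.

A \emph{crossing} of a configuration $\cC$ is a compact connected subset of $Z(\cC)\cap A_0$ that meets both boundary spheres of $A_0$. Any compact connected set that meets both spheres contains a compact connected subset of $A_0$ that meets both. Consider the following conditions on an integer $K\ge1$.
\begin{compactenum}
\item[$(a)$] $Z^{-1}(A_0)$ is covered by $K$ compact sets of $d_\cC$-diameter at most $1$.
\item[$(b)$] No crossing is contained in $\{|t|\le1/K\}$.
\item[$(b')$] On every crossing, the oscillation of $t$ is at least $1/K$.
\end{compactenum}
Let $\Psi_1(\cC)$ be the least $K$ satisfying $(a)$ and $(b)$. Let $\Psi_2(\cC)$ be the least $K$ satisfying $(a)$ and $(b')$.

For finitely many compact trees, $(a)$ holds for large $K$ by compactness. If $(b)$ failed for all $K$, a Hausdorff limit of crossings would be a nontrivial continuum in the slice $\{t=0\}$. A finite union of compact totally disconnected sets is totally disconnected, so $\texttt{TD}(d)$ implies that $\Psi_1$ is tame.

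Suppose that $\cC(z,r)$ satisfies $(a)$ and that $0\notin B(z,4r)$. Every point of $T$ mapped into $B(z,r/2)$ has an ancestor within distance $r^2/2$ that is mapped to the boundary of this ball. So $Z^{-1}(B(z,2r))$ is covered by $K$ compact sets of $d_T$-diameter at most $2r^2$. Chaining their images, we see that
\begin{equation}\label{diam}
\text{every connected subset of }\cG\cap B(z,2r)\text{ has $D^*$-diameter at most }2Kr^2 .
\end{equation}

\begin{proposition}\label{bilip}
There is a constant $C_0$ such that, $\bN_0$-a.e., $D^*\le C_0D$, all slices of $\cG$ are totally disconnected, and $D$ and $D^*$ are metrics inducing the Euclidean topology.
\end{proposition}
\pf Let $K$ be given by Proposition \ref{freq} for $\Psi_1$, and let $y\in\cG\setminus\{0\}$. There are arbitrarily small $r$, and points $z$, such that $\Psi_1(\cC(z,r))\le K$, $\|y-z\|<r/2$ and $|t(y-z)|\le r^2/(2K)$. Let $F\ni y$ be a compact connected subset of $\cG$ on which $|t-t(y)|\le r^2/(2K)$. By $(b)$, $F\subset B(z,2r)$, and by (\ref{diam}) its $D^*$-diameter is at most $2Kr^2$.

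It follows at once that no slice contains a nontrivial continuum, and that $D$ separates points. Since $T$ is compact, $D^*$ is continuous on $\cG^2$, and hence so is $D$. A continuous metric on a compact space induces its topology.

Now let $\gamma$ be admissible and let $g(s)=D^*(\gamma(0),\gamma(s))$. If $\gamma(s)\ne0$, we may take $F=\gamma([s,s+r^2/(2K)])$. This shows that the lower right Dini derivative of $g$ at $s$ is at most $4K^2$. The function $g$ is continuous and takes a single value on $\gamma^{-1}(\{0\})$. Therefore $g(\ell)\le4K^2\ell$. \cqfd

Since \emph{all} slices are totally disconnected, the argument given for $\Psi_1$ now shows that $\Psi_2$ is tame.

\section{Proof of Theorem \ref{thm2}}\label{eqsec}

Fix $\kappa\in(0,1)$. Let $D_\kappa$ be the largest pseudo-metric on $\cG$ bounded by $\min(D,\kappa D^*)$. A path may thus use admissible curves at full price and arcs of $T$ at a discount. We have $\kappa D\le D_\kappa\le D$, so $D_\kappa$ is a length metric on a compact space, and it is geodesic. Geodesics are parametrized at unit speed. Along them, $t$ is $(1/\kappa)$-Lipschitz. The aim is to show that this maximal speed is always attained.

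\begin{proposition}\label{speed}
For $\bN_0(dT)\vol(db_1)\vol(db_2)$-a.e.\ $(T,b_1,b_2)$, every $D_\kappa$-geodesic $\gamma$ from $Z(b_1)$ to $Z(b_2)$ satisfies $|(t\circ\gamma)'|=1/\kappa$ almost everywhere.
\end{proposition}

We first define a pattern that forces geodesics to go up and then down, and show that it is rare. We then show that grafting can create it wherever a geodesic is slower than $1/\kappa$. We abbreviate $D_\kappa(Z(b_1),Z(b_2))$ to $D_\kappa(b_1,b_2)$.

\subsection{Gates}

\begin{definition}
Let $e,s>0$, and let $\theta_1,\theta_2$ be distinct $e$-twigs of $T$. Let $T^\circ$ be the tree left after removing them, and assume that $b_1,b_2\in T^\circ$. Objects defined from $T^\circ$ carry the mark $\circ$. Set
\[ P_i=Z(\theta_i)\cap\cG^\circ,\qquad L=Z(\theta_1)\cap Z(\theta_2).\]
The pair $(\theta_1,\theta_2)$ is an \emph{$(e,s)$-gate} of $(T,b_1,b_2)$ if the following holds for some $t_*\in\R$.
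\begin{compactenum}
\item[$(g_1)$] $t\le t_*$ on $P_1\cup P_2$, and $t\ge t_*+s$ on $L$.
\item[$(g_2)$] $P_1$ and $P_2$ have $D^{*\circ}$-diameter at most $4s$.
\item[$(g_3)$] $D_\kappa(b_1,b_2)<D^\circ_\kappa(b_1,b_2)-8s$.
\end{compactenum}
We denote the number of $(e,s)$-gates by $N(e,s)$.
\end{definition}

\begin{lemma}\label{fewgates}
Suppose that $T$ satisfies the conclusions of Proposition \ref{bilip}. Then $sN(e,s)\le2\Gamma/\kappa$, and $s\sup_eN(e,s)\to0$ as $s\to0$.
\end{lemma}
\pf Let $\gamma$ be a $D_\kappa$-geodesic from $Z(b_1)$ to $Z(b_2)$, and consider a gate.

\emph{The geodesic meets $L$.} In $(\cG^\circ,D_\kappa^\circ)$, collapse each of $P_1$ and $P_2$ to a point, and let $f$ be the distance from $Z(b_1)$ in the quotient. By $(g_2)$, $f(Z(b_2))\ge D_\kappa^\circ(b_1,b_2)-8s$. Extend $f$ to $Z(\theta_i)\setminus L$ by its value $f_i$ on $P_i$. This gives a continuous function on $\cG\setminus L$.

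Along an arc of $T$ whose image avoids $L$, the function $f\circ Z$ is $\kappa$-Lipschitz. Now take an admissible curve that avoids $L$. Near any parameter at which $f\notin\{f_1,f_2\}$, the curve runs in $\cG^\circ$, so $f$ is locally $1$-Lipschitz there. By continuity, $f$ is $1$-Lipschitz along the whole curve.

Suppose that $\gamma$ avoids the compact set $L$. Almost optimal paths between nearby points of $\gamma$ then avoid $L$ too, so $f\circ\gamma$ is $1$-Lipschitz. This contradicts $(g_3)$.

\emph{Distinct gates give disjoint peaks.} By $(g_1)$, $L\cap\cG^\circ=\emptyset$. So some connected component $I$ of $\{u:\gamma(u)\notin\cG^\circ\}$ contains a visit to $L$. At both ends of $I$, $\gamma$ is in $P_1\cup P_2$. Hence $g=t\circ\gamma$ exceeds both of its end values by at least $s$ somewhere in $I$. We call such an interval a \emph{peak}.

Two gates that differ as unordered pairs share no twig. Indeed, suppose that $\{\theta_1,\theta_2\}$ and $\{\theta_1,\theta_3\}$ are gates, with levels $t_*$ and $t_*'$. The set $Z(\theta_1)\cap Z(\theta_3)$ is nonempty and is contained in the set $P_1$ of the first gate. Thus $t_*'+s\le t_*$, and by symmetry $t_*+s\le t_*'$, which is absurd. The twigs of any other gate therefore lie in $T^\circ$, and its peak is disjoint from $I$.

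\emph{Counting peaks.} On a peak, the variation of $g$ exceeds the absolute value of its increment by at least $2s$. The total variation of $g$ is at most $2\Gamma/\kappa$, which gives the first bound. Next, given $\eps>0$, choose a finite subdivision that achieves the total variation up to $\eps$. In a family of disjoint peaks, at most $\eps/(2s)$ can avoid the subdivision points. This gives the second assertion. \cqfd

\subsection{Bridges}

Fix $s\in(0,1)$. For a configuration $\cC$, let $D^*_\cC$ be the quotient pseudo-metric on $Z(\cC)$ defined from $d_\cC$, with infinite values allowed.

\begin{definition}
Let $p_1,p_2\in Z^{-1}(A_0)$ and $m\ge1$. Set $t_*=\max_it(Z(p_i))+2s$. An \emph{$m$-bridge} for $(p_1,p_2)$ is a quadruple $(a_1,\theta_1,a_2,\theta_2)$, where $a_i\in\cC$ and $\theta_i$ is a labelled tree rooted at $Z(a_i)$, such that:
\begin{compactenum}
\item[$(b_1)$] $a_i$ is an ancestor of $p_i$, with $1/m<d_\cC(a_i,p_i)\le s$;
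\item[$(b_2)$] $\theta_i$ has no $(1/m)$-fork, and $Z(\theta_i)\subset A$;
\item[$(b_3)$] $Z(\theta_i)\cap Z(\cC)$ lies within $D^*_\cC$-distance $2s$ of $Z(p_i)$;
\item[$(b_4)$] $Z(\theta_1)\cap Z(\theta_2)$ is nonempty and contained in $\{t_*+s\le t\le t_*+2s\}$.
\end{compactenum}
\end{definition}

We measure sets of quadruples by
\[ \Xi=\len(da_1)\,\bN_{Z(a_1)}(d\theta_1)\,\len(da_2)\,\bN_{Z(a_2)}(d\theta_2).\]
This measure is invariant under scaling. Let $\Psi_3(\cC)$ be the least integer $K$ with the following property. For all $q_1,q_2\in Z^{-1}(A_0)$, there are $m\le K$ and $p_1,p_2\in Z^{-1}(A_0)$ with $d_\cC(p_i,q_i)\le s$, such that the $m$-bridges for $(p_1,p_2)$ have $\Xi$-measure at least $1/K$.

\begin{lemma}\label{bridges}
The function $\Psi_3$ is tame.
\end{lemma}
\pf Let $\cC$ come from finitely many compact labelled trees whose images have totally disconnected slices, and let $F=Z(\cC)$. By Proposition \ref{bilip}, it is enough to treat such configurations. The set $Z^{-1}(A_0)$ has a finite $s$-net. So it suffices to show that, for given $p_1,p_2$ and some $m$, the $m$-bridges have positive measure.

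Choose $m\ge2/s$ so large that the ancestors of $p_i$ up to distance $2/m$ lie in $\cC$. Fix ancestors $a_i$ of $p_i$ at distances in $(1/m,2/m)$, with $Z(a_1)\ne Z(a_2)$. The last condition holds for almost every choice.

A sequence of points of $F$ that converges to $Z(a_i)$ has preimages that accumulate only at preimages of $Z(a_i)$. Hence $Z(a_i)$ has an open neighbourhood $V_i\subset A$ such that $F\cap V_i$ lies within $D_\cC^*$-distance $s$ of $Z(a_i)$. We take $V_1$ and $V_2$ disjoint.

A relatively closed, totally disconnected set does not disconnect a connected open subset of $\R^d$ \cite[Chapter IV]{HW}. So the slices of the open set $A\setminus F$ at times in $(-16,16)$ are nonempty and connected. Consequently, any two points of $A\setminus F$ with different times are joined in $A\setminus F$ by the graph of a continuous path. Indeed, cover the time interval by finitely many intervals on each of which some constant path is allowed, and pass from one constant to the next in a very short time.

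Let $\tau=t_*+3s/2$, and pick $y_*\in A\setminus F$ at time $\tau$. Choose a path $w_1$ whose graph starts at $Z(a_1)$, runs inside $V_1$ to a point outside $F$, and then reaches $y_*$ in $A\setminus F$.

This graph avoids $Z(a_2)$, and adding it to $F$ leaves the slices totally disconnected. We can thus choose in the same way a path $w_2$ from $Z(a_2)$ to $y_*$ whose graph meets $F$ only in $V_2$, and avoids the graph of $w_1$ up to time $t_*+5s/4$.

Small enough open neighbourhoods $W_i\subset A$ of the two graphs satisfy
\[ W_i\cap F\subset V_i,\qquad W_1\cap W_2\subset\{t_*+s<t<t_*+2s\}.\]
Apply Lemma \ref{tubes} and integrate over $(a_1,a_2)$. \cqfd

\subsection{Proof of Proposition \ref{speed}}

Fix $\beta\in(0,1)$. Let $K_1$ be given by Proposition \ref{freq} for $\Psi_2$. Set $s=\beta\kappa/(25K_1)$, and let $K_2$ be given by Proposition \ref{freq} for the corresponding function $\Psi_3$.

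For a marked snake $(T,b_1,b_2)$, consider the quadruples $(a_1,\theta_1,a_2,\theta_2)$, with $a_i\in T$ and $\theta_i$ of height at most $1$, that have the following property: once $\theta_1$ and $\theta_2$ are grafted at $a_1$ and $a_2$, they form an $(r_j^2/m,\,sr_j^2)$-gate of the new tree for some $m\le K_2$. Let $J_j$ be the $\Xi$-measure of this set.

\head{Upper bound on $J_j$.} For $H<\infty$, let $\mathbf M_H=\un_{\{\Gamma\le H\}}\bN_0(dT)\vol(db_1)\vol(db_2)$. This is a finite measure. Two applications of Lemma \ref{graft} give
\[ 16\int J_j\,d\mathbf M_H\le\int\sum_{m\le K_2}N(r_j^2/m,\,sr_j^2)\,d\mathbf M_{H+1}.\]
By Lemma \ref{fewgates} and dominated convergence, $\int r_j^2J_j\,d\mathbf M_H\to0$. By Fatou's lemma, for almost every $(T,b_1,b_2)$,
\begin{equation}\label{Jsmall}
\liminf_{k\to\infty}\frac1k\sum_{k\le j<2k}r_j^2J_j=0 .
\end{equation}

\head{Lower bound on $J_j$.} Let $\gamma:[0,\ell]\to\cG$ be a $D_\kappa$-geodesic from $Z(b_1)$ to $Z(b_2)$, and let $g=t\circ\gamma$. Let $U$ be the set of $u\in(0,\ell)$ such that $\gamma(u)\ne0$, $g'(u)$ exists and $\kappa|g'(u)|\le1-\beta$.

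Fix $u\in U$, and let $k$ be large, depending on $u$. Put $z=z_k(\gamma(u))$. For at least $4k/5$ indices $j\in[k,2k)$, the configuration $\cC(z,r_j)$ satisfies both $\Psi_2\le K_1$ and $\Psi_3\le K_2$. Fix such an index and write $r=r_j$.

Let $u_2$ be the first parameter after $u$ at which $\|\gamma-z\|=2r$. Let $u_1$ be the last parameter before $u_2$ at which $\|\gamma-z\|=r/2$. By (\ref{diam}) and $(b')$,
\[ u<u_1<u_2\le u+2K_1r^2,\qquad u_2-u_1\ge\kappa r^2/K_1 .\]
Since $g$ is differentiable at $u$, for large $k$ we get
\begin{equation}\label{slack}
(u_2-u_1)-\kappa|g(u_2)-g(u_1)|\ \ge\ \beta(u_2-u_1)-o(r^2)\ >\ 24sr^2 .
\end{equation}

Choose $q_i\in T$ with $Z(q_i)=\gamma(u_i)$. Let $p_1,p_2$ and $m$ be as in the definition of $\Psi_3$. Take an $m$-bridge, return it to the original scale, and graft it on $T$. We check that this creates a gate.

By $(b_1)$, $(b_2)$ and $(b_4)$, the trees $\theta_1$ and $\theta_2$ are $(r^2/m)$-twigs of the new tree. By $(b_3)$ and $(b_4)$, they satisfy $(g_1)$ and $(g_2)$ with $sr^2$ in place of $s$. In the new tree we can go down from $p_1$ to $a_1$, up $\theta_1$ to a point of $L$, down $\theta_2$ to $a_2$, and up to $p_2$. The length of this route is at most $|t(Z(p_1))-t(Z(p_2))|+12sr^2$. Hence the new $D^*$-distance between $\gamma(u_1)$ and $\gamma(u_2)$ is at most $|g(u_2)-g(u_1)|+16sr^2$. By (\ref{slack}), grafting decreases $D_\kappa(b_1,b_2)$ by more than $8sr^2$. This is $(g_3)$.

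For all these bridges, $Z(a_1)$ lies within $D_\kappa$-distance $(2K_1+2)r^2$ of $\gamma(u)$. Let $U_j$ be the set of $u\in(0,\ell)$ such that the quadruples counted in $J_j$ with $D_\kappa(Z(a_1),\gamma(u))\le(2K_1+2)r_j^2$ have measure at least $1/K_2$. We have shown that each $u\in U$ belongs to $U_j$ for at least $4k/5$ indices $j\in[k,2k)$, once $k$ is large.

Parameters more than $(4K_1+4)r_j^2$ apart correspond to disjoint sets of quadruples. Therefore $r_j^2J_j\ge c\,\mathrm{Leb}(U_j)$, with $c$ depending only on $K_1$ and $K_2$. By Fatou's lemma, the left side of (\ref{Jsmall}) is at least $\frac45c\,\mathrm{Leb}(U)$. So $\mathrm{Leb}(U)=0$. Letting $\beta\to0$ along a sequence completes the proof. \cqfd

\subsection{End of the proof of Theorem \ref{thm2}}

Assertion $(i)$ follows from Proposition \ref{bilip}, since $D^*$ is a length metric on a compact space.

We turn to $(ii)$. Let $\gamma$ be as in Proposition \ref{speed}, and let $u$ be such that $|(t\circ\gamma)'(u)|=1/\kappa$. Take an almost optimal chain for $D_\kappa$ from $\gamma(u)$ to $\gamma(u+\delta)$. Let $x$ be the sum of its $D$-steps and $x^*$ the sum of its $D^*$-steps. As $\delta\to0$,
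\[ x+\kappa x^*\le\delta+o(\delta)\qquad\text{and}\qquad x+x^*\ge\delta/\kappa-o(\delta).\]
Hence $x=o(\delta)$, and
\[ D^*(\gamma(u),\gamma(u+\delta))\le C_0x+x^*\le\delta/\kappa+o(\delta).\]
The curve $\gamma$ is Lipschitz for $D^*$, so we may integrate. This gives $D^*(b_1,b_2)\le D_\kappa(b_1,b_2)/\kappa\le D(b_1,b_2)/\kappa$. The measure $\vol$ has full support and both metrics are continuous. Letting $\kappa\to1$ along a sequence proves $(ii)$.

For $(iii)$, Lemmas \ref{graft} and \ref{tubes} show that $\bN_0(Z\text{ is not injective})>0$. By scaling this measure is infinite. By the special Markov property at rational times, it follows that a.e.\ $Z$ is not injective on any subtree above a rational height. Each nonempty open subset of $\cG$ contains the image of such a subtree. Take $a\ne b$ in it with $Z(a)=Z(b)$. The lineages from their most recent common ancestor to $a$ and to $b$ are mapped to two arcs with the same endpoints. These arcs are distinct, because the motions along the two lineages are independent. Their union contains a simple closed curve. \cqfd

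\section{Estimates on branching random walks}\label{brwsec}

We apply \cite[Theorem 1.10, Case (2)]{DR} to the centred positions $S_u-|u|\mathbf v$, with $a_n=n$ and $b_n=n^2$. Let $u_n(x)$, $x\in[0,1]$, be the vertex visited after a fraction $x$ of the contour exploration of $\bt_n$, and set $Z_n(u)=n^{-1/2}\circ S_u$. Then $\#\bt_n/n^2$ is tight and, in law for the uniform topology,
\begin{equation}\label{snakecv}
\Big(\tfrac1n|u_n(x)|,\ Z_n(u_n(x))\Big)_{x\in[0,1]}\longrightarrow\Big(t(Z(a(x))),\ Z(a(x))\Big)_{x\in[0,1]} .
\end{equation}
Here $a(\cdot)$ is the contour exploration of $T$ under $\bN_0(\cdot\,|\,\Gamma>1)$. We recall Kolmogorov's estimate: $\bt$ has height at least $n$ with probability of order $1/n$.

A BRW is \emph{planted at $y$} if its root is placed at $y+\xi$. The \emph{many-to-one formula} states that summing over the vertices of generation $l$ amounts to taking an expectation in the following model. There is a spine of $l$ independent jumps. The spine vertices before the last have size-biased offspring numbers, and the spine child has a uniform rank. The other children start independent planted BRWs, and an ordinary BRW starts from the last spine vertex. A spine vertex has on average $\sigma^2/2$ older siblings and $\sigma^2/2$ younger siblings.

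\subsection{Subtrees that are easy to hit}

In this subsection and the next, $d\le5$. Let $p_i$ be the law of the sum $Y_i$ of $i$ independent copies of $\xi$, and let $g_l=\sum_{i\le l}p_i$. For all $x\in\Z^{1+d}$ and $l\ge1$,
\begin{equation}\label{gup}
\sum_{i\ge l}p_i(x)\le Cl^{-d/2}.
\end{equation}
Moreover, for every $M$ and all large $l$,
\begin{equation}\label{glow}
g_{15l}(x)\ge c_M\,l^{-d/2}\qquad\text{if }\ l\le t(x)\le7l\ \text{ and }\ |\pi(x)|\le M\sqrt l .
\end{equation}
To see this, let $q_i$ be the kernel of the walk made lazy with probability $1/2$. This walk is aperiodic and has a nondegenerate covariance. Comparing occupation times gives $2\sum_{i\ge l}p_i\le\sum_{i\ge l}q_i$ and $\sum_{i\le l}q_i\le2g_l$. The local limit theorem, used for $2t(x)\le i\le2t(x)+\sqrt l$, gives (\ref{glow}). Cutting the walk at time $i/2$ and using Chebyshev's inequality, we also have
\[ q_i(x)\le Ci^{-(d+1)/2}\min\big(1,\ i/|x-i\mathbf v/2|^2\big),\]
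which gives (\ref{gup}).

For a BRW and an integer $m$, set
\[ V=\big\{u:\ m/2\le|u|\le m,\ |\pi(S_u-S_\varnothing)|\le\sqrt{2dm}\big\},\qquad U(y)=\sum_{u\in V}g_m(S_u-y).\]
We say that the BRW is \emph{$m$-thick} if $\#V\ge c_1m^2$ and $\sum_yU(y)^2\le c_1^{-1}m^{5-d/2}$.

\begin{lemma}\label{thick}
If $c_1$ is small enough, a BRW is $m$-thick with probability at least $c/m$, for all large $m$.
\end{lemma}
\pf We have $\bE[\#V]\ge m/4$, $\bE[(\#V)^2]\le Cm^3$ and $\bP(V\ne\emptyset)\le C/m$. For small $c_1$ this gives $\bE[\#V;\#V\ge c_1m^2]\ge m/8$. By the Cauchy--Schwarz inequality, $\bP(\#V\ge c_1m^2)\ge c/m$, with $c$ independent of $c_1$.

Next, sum over pairs of vertices according to the generation of their most recent common ancestor and their distances $i_1,i_2$ to it. With four independent walks $Y^1,\dots,Y^4$, we get
\[ \bE\Big[\sum_yU(y)^2\Big]\le Cm\sum_{i_1,\dots,i_4\le m}\bP\big(Y^1_{i_1}-Y^2_{i_2}-Y^3_{i_3}+Y^4_{i_4}=0\big).\]
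By (\ref{gup}), the terms whose largest index lies in $[l,2l)$ contribute at most $Cl^{3-d/2}$ to the sum. Since $d<6$, the expectation is at most $Cm^{4-d/2}$. By Markov's inequality, the second condition in the definition fails with probability at most $Cc_1/m$. \cqfd

We now show that every lineage has thick subtrees at most scales. Fix $\eta\in(0,1)$ and a constant $M\ge10\Delta$. The integer $k$ is large depending on $\eta$, and $n$ is large depending on $k$. Set $\tau_i=8^i\lfloor8^{-3k}n\rfloor$. The \emph{scales} are $\tau_{k+1},\dots,\tau_{2k}$; they are at most $8^{-k}n$.

Write $w(l)$ for the ancestor of a vertex $w$ that lies $l$ generations below it. A scale $\tau$ is \emph{good for $w$} if:
\begin{compactenum}
\item[$(a)$] $|\pi(S_{w(l)}-S_w)|\le M\sqrt\tau$ for all $l\le8\tau$;
\item[$(b)$] the vertices $w(l)$, $5\tau\le l<6\tau$, have at least $\sigma^2\tau/4$ younger siblings in total;
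\item[$(c)$] some $w(l)$, $\tau\le l<2\tau$, has an older sibling whose descendants form a $\lfloor\tau/M\rfloor$-thick BRW.
\end{compactenum}
For a vertex $u$ with $|u|\ge\eta n$, let $\bar u$ be its ancestor of generation $\tau_0(\lfloor|u|/\tau_0\rfloor-1)$. We call $u$ \emph{regular} if:
\begin{compactenum}
\item[$(r_1)$] at least $2k/3$ scales are good for $\bar u$;
\item[$(r_2)$] $|\pi(S_u-S_{\bar u})|\le\sqrt{\tau_k}$;
\item[$(r_3)$] $|t(S_w)-|w||\le\tau_0$ for $w=u$ and for every ancestor $w$ of $u$.
\end{compactenum}

\begin{lemma}\label{regular}
If $M$ is large enough, the probability that all $u\in\bt_n$ with $|u|\ge\eta n$ are regular tends to $1$, when $n\to\infty$ and then $k\to\infty$.
\end{lemma}
\pf Conditions $(r_2)$ and $(r_3)$ follow from (\ref{snakecv}) and the H\"older continuity of $\pi\circ Z$ with exponent $2/5$.

Let $q$ be the probability that fewer than $2k/3$ scales are good for the last vertex of a long spine. Consider the vertices of $\bt_n$ whose generation is a multiple of $\tau_0$ in $[\eta n/2,Hn]$ and that have descendants $\tau_0$ generations later. By the many-to-one formula and Kolmogorov's estimate, the expected number of them with fewer than $2k/3$ good scales is at most $CH8^{6k}q$. So it suffices to show that $\limsup_nq\le8^{-7k}$.

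Condition $(b)$ fails with probability tending to $0$, by the law of large numbers. By Lemma \ref{thick}, condition $(c)$ fails with probability at most $e^{-cM}+o(1)$, independently for the different scales. In the limit, it thus fails at $k/6$ scales or more with probability at most $2^ke^{-cMk/6}$.

For $(a)$, let $\zeta_i$ be the spatial diameter of the spine between depths $\tau_i$ and $\tau_{i+1}$, divided by $\sqrt{\tau_i}$. For $i=k$ we start from depth $0$. The left side of $(a)$ at scale $\tau_i$ is at most $\sqrt{\tau_i}\sum_{k\le i'\le i}8^{-(i-i')/2}\zeta_{i'}$. Hence $(a)$ fails at no more than $\frac2M\sum_{i=k}^{2k}\zeta_i$ scales. The $\zeta_i$ are independent, and by Donsker's theorem they converge in law to variables with uniformly Gaussian tails. In the limit, $(a)$ thus fails at $k/6$ scales or more with probability at most $C^{k+1}e^{-Mk/12}$. Taking $M$ large completes the proof. \cqfd

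From now on $M$ is fixed as in Lemma \ref{regular}.

\begin{lemma}\label{hit}
Let $u$ be regular and let $\tau$ be good for $\bar u$. Let $V$ be the set associated with a thick subtree as in $(c)$. Its vertices precede $u$ in depth-first order and are within tree distance $4\tau$ of $u$. Suppose that $y\in\Z^{1+d}$ satisfies
\begin{equation}\label{window}
4\tau\le t(S_u-y)\le7\tau,\qquad|\pi(S_u-y)|\le3M\sqrt\tau .
\end{equation}
Then an independent BRW planted at $y$ visits $\{S_w:w\in V\}$ within $15\tau$ jumps from $y$ with probability at least $c/\tau$. The constant $c$ depends neither on $k$ nor on $\eta$.
\end{lemma}
\pf The first assertion is clear. Let $m=\lfloor\tau/M\rfloor$. By $(r_2)$, $(r_3)$, $(a)$ and $M\ge10\Delta$, every $w\in V$ satisfies $\tau/2\le t(S_u-S_w)\le3\tau$ and $|\pi(S_u-S_w)|\le C\sqrt\tau$. In particular $\tau\le t(S_w-y)\le7\tau$.

Let $X$ count the pairs formed by a vertex of $V$ and a vertex of the new BRW, at most $15\tau$ jumps from $y$, that occupy the same site. By (\ref{glow}), $\bE X\ge c\,\#V\,\tau^{-d/2}$. Decompose $X^2$ according to the position $y'$ of the most recent common ancestor in the new BRW. Using (\ref{gup}), we get
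\[ \bE X^2\le C\sum_{y'}g_{15\tau}(y'-y)\big(U(y')+C\,\#V\,m^{-d/2}\big)^2 .\]
If $U(y')\ne0$, then $t(y'-y)\ge\tau/2$. At least $\tau/(2\Delta)$ jumps are then needed to go from $y$ to $y'$, so $g_{15\tau}(y'-y)\le C\tau^{-d/2}$. Therefore
\[ \bE X^2\le C\tau^{5-d}+C(\#V)^2\tau^{1-d}\le C(\#V)^2\tau^{1-d}.\]
We conclude with $\bP(X>0)\ge(\bE X)^2/\bE X^2$. \cqfd

\subsection{Points that are close in space-time are close in the range}

\begin{proposition}\label{nearmiss}
Let $d\le5$. For every $\eta\in(0,1)$,
\[ \lim_{\eps\to0}\limsup_{n\to\infty}\bP\big(\exists\,u,u'\in\bt_n:\ \|Z_n(u)-Z_n(u')\|\le\eps,\ \dgr(u,u')>4\eta n\big)=0 .\]
\end{proposition}
\pf Cut the first $Hn^2$ ranks of the depth-first order into consecutive blocks of $\lfloor\eta'n^2\rfloor$ ranks. By (\ref{snakecv}), we can choose $H$ and $\eta'$ so that, with probability as close to $1$ as we wish, the blocks cover $\bt_n$ and each has tree diameter at most $\eta n$.

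Take $\eps=8^{-2k}$, and call $u,u'$ \emph{close} if $\|Z_n(u)-Z_n(u')\|\le\eps$. With high probability, if one of two close vertices has generation less than $\eta n$, then both have generation at most $2\eta n$, and $\dgr(u,u')\le4\eta n$. By Lemma \ref{regular}, it remains to consider close pairs of regular vertices.

Fix two blocks $I$ and $I'$, possibly equal. Explore the \emph{unconditioned} BRW in depth-first order, revealing at each step the position and the number of children of the current vertex. Whether a vertex is regular is known when it is visited. Stop at the first regular $u'\in I'$ that is close to an earlier regular $u\in I$. This happens with probability at most $C/(\eta n)$, because $|u'|\ge\eta n$.

At least $k/3$ scales $\tau$ are good for both $\bar u$ and $\bar u'$. For each of them, condition $(b)$ for $\bar u'$ provides $\sigma^2\tau/4$ unexplored BRWs, planted at points that satisfy (\ref{window}) relative to $u$. All these BRWs are conditionally independent. By Lemma \ref{hit}, with conditional probability at least $1-e^{-ck}$, one of them hits the corresponding set $V$. In that case
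\[ \dgr(u,u')\le4\tau+15\tau+7\tau\le\eta n,\]
and, if both blocks have tree diameter at most $\eta n$, every vertex of $I$ is within $3\eta n$ of every vertex of $I'$.

After conditioning on the height, the probability of failure for $(I,I')$ is at most $C\eta^{-1}e^{-ck}$. The number of pairs of blocks does not depend on $k$, so we may let $k\to\infty$. \cqfd

\subsection{The speed constant}

Consider a two-sided spine $(o_i)_{i\in\Z}$ with $S_{o_0}=0$, carrying planted BRWs as in the many-to-one formula. Let $d_\Z$ be the graph distance in its range. Let $d_{[i,i']}$ be the graph distance in the range of the spine from $o_i$ to $o_{i'}$, together with the BRWs planted at $o_i,\dots,o_{i'-1}$.

By Kingman's subadditive theorem, $d_\Z(o_0,o_l)/l$ converges a.s.\ and in $L^1$ to a constant $\nu\le1$. Each edge changes $t$ by at most $\Delta$, so $\nu\ge1/\Delta$. Since $d_\Z(o_i,o_{i'})$ is $1$-Lipschitz in each index, we have for every $H$
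\begin{equation}\label{lln}
\frac1n\max_{0\le i\le i'\le Hn}\big|d_\Z(o_i,o_{i'})-\nu(i'-i)\big|\longrightarrow0\quad\text{in probability.}
\end{equation}

We also have $d_{[0,l]}(o_0,o_l)/l\to\nu$ in $L^1$. Indeed $d_{[0,l]}\ge d_\Z$, while for all $l_1,l_2$,
\[ \bE\,d_{[0,l]}(o_0,o_l)\le\frac l{l_1}\,\bE\,d_{[-l_2,l_1+l_2]}(o_0,o_{l_1})+2(l_1+l_2).\]
We let $l$, then $l_2$, then $l_1$ tend to infinity.

\begin{lemma}\label{lineage}
In every dimension, $\frac1n\max\big|\dgr(u,u')-\nu(|u'|-|u|)\big|\to0$ in probability. The maximum is over all $u'\in\bt_n$ and all ancestors $u$ of $u'$.
\end{lemma}
\pf Let $l=\lfloor\eta n\rfloor$. Up to an error $C\eta n$, it suffices to consider pairs whose generations $i<i'$ are multiples of $l$ bounded by $Hn$, and such that $u'$ has descendants $l$ generations later.

Apply the many-to-one formula at $u'$. The size-biased law dominates $\mu$. So the BRW above the last spine vertex can be embedded in the continuation of the spine: keep a $\mu$-distributed number of children, including the spine child if that number is positive, and repeat. With this coupling,
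\[ d_\Z(o_i,o_{i'})\le\dgr(u,u')\le d_{[i,i']}(o_i,o_{i'}).\]

We must also account for the survival of the BRW above $u'$ for $l$ generations. This event has probability at most $C/l$, and it is independent of the upper bound. For the lower bound, let $Y$ be the size of the $l$-th generation of that BRW. Given $Y>0$, the probability that $Y\le\eps l$ is small with $\eps$, uniformly in large $l$, by Yaglom's theorem. On $\{Y>\eps l\}$ we bound the indicator of survival by $Y/(\eps l)$, and we apply the many-to-one formula and the embedding at generation $i'+l$ instead.

Divide by the probability that the height is at least $n$, and let $n\to\infty$ and then $\eps\to0$. The expected number of pairs in $\bt_n$ at generations $(i,i')$ that deviate by more than $\eta n$ tends to $0$. There are boundedly many choices of $(i,i')$. \cqfd

When $d\le5$, a path may leave every lineage. The next result shows that it still cannot move faster in the drift direction. If it could, the spine would make use of it.

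\begin{proposition}\label{nofast}
Let $d\le5$. For every $\delta\in(0,1)$,
\[ \bP\big(\exists\,u,u'\in\bt_n:\ \dgr(u,u')\le\nu\,t(S_{u'}-S_u)-\delta n\big)\longrightarrow0 .\]
\end{proposition}
\pf Let $\eta=\delta/20$. Call a BRW \emph{fast} if it has the following properties:
\begin{compactitem}
\item it contains such a pair $u,u'$;
\item all its vertices of generation at least $\eta n$ are regular;
\item all its vertices satisfy $|w|\le Hn$, $|\pi(S_w)|\le H\sqrt n$ and $|t(S_w)-|w||\le\eta n$.
\end{compactitem}
Suppose that the proposition fails. By (\ref{snakecv}) and Lemma \ref{regular}, we can fix large $H$ and $k$ such that a BRW is fast with probability at least $c/n$, for infinitely many $n$. In the rest of the proof, constants may depend on $\delta$, $H$ and $k$.

Let $l_0=\lfloor\eta n/4\rfloor$. With probability at least $c$, one of the BRWs planted at $o_0,\dots,o_{l_0-1}$ is a translate of a fast BRW, and the spine satisfies $|t(S_{o_i})-i|\le\tau_0$ and $|\pi(S_{o_i})|\le H\sqrt n$ for $i\le l_0$. We condition on this part of the model, and we let $u,u'$ be the pair in the fast BRW. Note that $t(S_{u'}-S_u)\ge\delta n$.

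We claim that, with conditional probability at least $c$, there is for each $w\in\{u,u'\}$ an index $i_w$ such that
\begin{equation}\label{attach}
|i_w-t(S_w)|\le3\eta n,\qquad d_\Z(o_{i_w},w)\le2\eta n .
\end{equation}
If $w$ has generation less than $\eta n$ in its BRW, we take the index at which that BRW is planted. Otherwise $w$ is regular. Choose a scale $\tau$ that is good for $\bar w$, and let $I_w=\{i:5\tau\le t(S_w)-i\le6\tau\}$. These intervals lie beyond $2l_0$ and are separated by at least $\delta n/2$.

By the law of large numbers and Donsker's theorem, the following holds with probability at least $c$ for all such $w$ simultaneously. Each $S_{o_i}$, $i\in I_w$, satisfies (\ref{window}) relative to $w$, and at least $\sigma^2\tau/2$ BRWs are planted on $I_w$. Lemma \ref{hit} then gives (\ref{attach}) with probability at least $c$, which proves the claim.

On this event, $d_\Z(o_{i_u},o_{i_{u'}})\le\nu(i_{u'}-i_u)-\delta n+10\eta n$. This contradicts (\ref{lln}). \cqfd

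\section{Proof of Theorem \ref{thm1}}\label{finalsec}

For $x,x'\in[0,1]$, set $d_n(x,x')=\frac1n\dgr(u_n(x),u_n(x'))$. These pseudo-metrics are bounded by the rescaled tree distances. By (\ref{snakecv}) they are tight for the uniform topology, with continuous limits. Consider a subsequence along which they converge in law, jointly with (\ref{snakecv}), to some $d_\infty$. By Skorokhod's theorem and a further extraction, we may assume that all convergences hold almost surely, including those of Lemma \ref{lineage} and, for $d\le5$, Proposition \ref{nofast}.

By Lemma \ref{lineage}, $d_\infty$ is a pseudo-metric on $T$ with
\begin{equation}\label{uplim}
d_\infty\le\nu d_T,\qquad\text{with equality between a point and its ancestors.}
\end{equation}
We show that $d_\infty(a,b)=\nu D^*(Z(a),Z(b))$ for all $a,b\in T$.

\head{Limits of discrete geodesics.} Let $a=a(x)$ and $b=a(x')$. Take a geodesic of $\cR_n$ from $S_{u_n(x)}$ to $S_{u_n(x')}$. Let $\gamma_n(s)$ be its vertex of rank $\lfloor ns\rfloor$, dilated by $n^{-1/2}$; the path stays at its endpoint afterwards. These paths lie within $o(1)$ of $\cG$, their steps tend to $0$, and their time coordinates are $\Delta$-Lipschitz up to $o(1)$.

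They are asymptotically equicontinuous. Otherwise, the images of parameter intervals of vanishing length would converge along a subsequence to a nontrivial continuum in a slice of $\cG$. For $d\le5$ this is excluded by Proposition \ref{bilip}. For $d\ge6$ it is excluded because $Z$ is a homeomorphism onto $\cG$ and level sets of $T$ are totally disconnected. So, along a subsequence, $\gamma_n$ converges uniformly to a continuous curve $\gamma:[0,d_\infty(a,b)]\to\cG$ from $Z(a)$ to $Z(b)$.

\head{The case $d\le5$.} By Proposition \ref{nearmiss}, almost surely $d_\infty$ vanishes on all pairs with the same image under $Z$. By (\ref{uplim}) and the maximality of $D^*$, we get $d_\infty(a,b)\le\nu D^*(Z(a),Z(b))$.

By Proposition \ref{nofast}, $t\circ\gamma$ is $(1/\nu)$-Lipschitz, so the curve $s\mapsto\gamma(\nu s)$ is admissible. Hence $d_\infty(a,b)\ge\nu D(Z(a),Z(b))$. The two bounds agree by Theorem \ref{thm2} $(ii)$.

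\head{The case $d\ge6$.} Here $D^*(Z(a),Z(b))=d_T(a,b)$. The curve $Z^{-1}\circ\gamma$ passes through the most recent common ancestor $a\wedge b$. By (\ref{uplim}),
\[ d_\infty(a,b)=d_\infty(a,a\wedge b)+d_\infty(a\wedge b,b)=\nu d_T(a,b).\]

\head{Conclusion.} The limit does not depend on the subsequence, so $d_n/\nu$ converges uniformly in law to the pull-back of $D^*$ by $Z\circ a$. The contour parametrization gives a correspondence between $\cR_n$ and $\cG$ whose distortion tends to $0$ and which matches the roots. Lebesgue measure on $[0,1]$ gives a coupling supported by this correspondence. Its marginal on $\cG$ is $\mathbf m$. Its marginal on $\cR_n$ is at Prokhorov distance $o(1)$ from $\mathbf m_n$, because the contour crosses each edge of $\bt_n$ twice. This proves the Gromov--Hausdorff--Prokhorov convergence. \cqfd

\end{document}
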